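\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ph}{\varphi}
\newcommand{\ncr}[1]{\|#1\|_{cr}}

\begin{document}

\title[Minimal Lagrangian extensions by completing a square]
{Minimal Lagrangian extensions of earthquakes and power functions,
by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seppi compared the maximal dilatation of the minimal Lagrangian extension
with the cross-ratio norm of its boundary value, for simple earthquakes
and for power functions. We give a short proof of both of his theorems.
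A single algebraic identity produces the extensions and their dilatations,
with no differential equation to solve. It also covers a two-parameter
family whose description he left open.
\end{abstract}

\maketitle

\section{Introduction}

A quasisymmetric homeomorphism of the circle can be extended
quasiconformally to the disc in several natural ways, such as those of
Beurling--Ahlfors \cite{BA} and Douady--Earle \cite{DE}. For each of them,
one would like to know how the distortion of the extension depends on that
of the boundary map.

\subsection*{Minimal Lagrangian extensions}

An orientation-preserving diffeomorphism of the hyperbolic plane $\Hyp^2$
is \emph{minimal Lagrangian} when it preserves area and has minimal graph
in $\Hyp^2\times\Hyp^2$. By a theorem of Bonsante and Schlenker \cite{BS},
each quasisymmetric $\ph:\RP^1\to\RP^1$ has exactly one quasiconformal
extension $f_\ph$ of this kind. Seppi \cite{S1} bounded its maximal
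dilatation in terms of the cross-ratio norm:
\begin{equation}\label{eq:upper}
\log K(f_\ph)\le C\,\ncr{\ph}~,
\end{equation}
with $C$ universal but not explicit. In \cite{S2} he tested this
inequality on two families of examples.

\subsection*{Two families of boundary values}

For $\alpha>0$ and $\lambda\ge0$, consider the homeomorphism of
$\RP^1=\R\cup\{\infty\}$ given by
$$\ph_{\alpha,\lambda}(x)=\begin{cases}-|x|^\alpha&\text{if }x\le0\\
e^\lambda x^\alpha&\text{if }x>0~.\end{cases}$$
The \emph{simple earthquakes} are the maps $\ph_\lambda=\ph_{1,\lambda}$,
and the \emph{power functions} are the maps $\psi_\alpha=\ph_{\alpha,0}$.
Our purpose is to give a simpler proof of the two main theorems of
\cite{S2}.

\begin{thmx}[Seppi]\label{thm:A}
For the simple earthquakes,
$$\lim_{\lambda\to0^+}\frac{\log K(f_{\ph_\lambda})}{\ncr{\ph_\lambda}}
=\frac2\pi\qquad\text{and}\qquad
\lim_{\lambda\to+\infty}\frac{\log K(f_{\ph_\lambda})}{\ncr{\ph_\lambda}}
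=\frac{\sqrt2}2~.$$
\end{thmx}

\begin{thmx}[Seppi]\label{thm:B}
For the power functions,
$$\limsup_{\alpha\to1^+}\frac{\log K(f_{\psi_\alpha})}{\ncr{\psi_\alpha}}
\le\frac{\sqrt2}{\log(3+2\sqrt2)}\qquad\text{and}\qquad
\lim_{\alpha\to+\infty}\frac{\log K(f_{\psi_\alpha})}{\ncr{\psi_\alpha}}=0~.$$
\end{thmx}

In \cite{S2} the denominator is printed as $\log(3+\sqrt2)$. The
computation there, and the stated numerical value $0.80$, correspond to
the stronger bound above.

\subsection*{An application to optimal constants}

On numerical evidence, Seppi expected the first bound in
Theorem~\ref{thm:B} to be the true limit. A separate short argument,
not needed for the two theorems, confirms this.

\begin{corx}\label{cor:C}
As $\alpha\to1^+$, the ratio $\log K(f_{\psi_\alpha})/\ncr{\psi_\alpha}$
converges to $\sqrt2/\log(3+2\sqrt2)$. Consequently
$$\limsup_{\ncr{\ph}\to0^+}\frac{\log K(f_\ph)}{\ncr{\ph}}
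\ge\frac{\sqrt2}{\log(3+2\sqrt2)}\approx0.80~.$$
\end{corx}

The lower bound obtained in \cite{S2} for this limit superior is
$2/\pi\approx0.64$.

\subsection*{Discussion of the techniques}

The proof in \cite{S2} describes minimal Lagrangian maps by Codazzi
tensors and handles the two families separately, deriving and integrating
a nonlinear differential equation for each. The earthquakes then require
expansions of elliptic integrals. The power functions require the
representation of Codazzi tensors by Hessians, a curvature formula and a
completeness argument.

Here we start from two metrics on a strip whose sum is conformally
Euclidean and whose difference is traceless with constant coefficients.
Completing a square identifies each metric with $\Hyp^2$. The transition
map is minimal Lagrangian, and its dilatation and boundary value can be
read off. This gives the extension of every $\ph_{\alpha,\lambda}$, a case
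left open in \cite{S2}. What remains is one elementary integral estimate
and two cross-ratio computations.

Several ingredients are borrowed. The description of minimal Lagrangian
maps by two harmonic maps with opposite Hopf differentials is classical
\cite{Lab,Sch,BS}; we prove the direction we need in
Lemma~\ref{lem:crit}. Harmonic maps equivariant under a one-parameter
group, like those used below, appear in work of Choi--Treibergs \cite{CT},
Wolf \cite{W} and Shi--Tam--Wan \cite{STW}. Fotiadis and Daskaloyannis
\cite{FD} treat such maps uniformly by means of elliptic functions. Our
two families differ by a rotation of the Hopf differential, the operation
behind the landslide flow \cite{BMS}. The idea of imposing equivariance
on $f_\ph$, and the test quadruples we use, come from \cite{S2}. The
simplification lies in the choice of the coordinate $r$ in
Section~\ref{sec:family}, in which both metrics are algebraic.

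\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and proves a criterion for
minimality, which is applied in Section~\ref{sec:family} to construct the
extensions. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
Sections~\ref{sec:earth} and~\ref{sec:power}, and Corollary~\ref{cor:C} in
Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

We work in the upper half-plane, with hyperbolic metric $g$. Writing
$z=e^{t+i\theta}$ gives $g=(d\theta^2+dt^2)/\sin^2\theta$. Hence, in the
global coordinates $(p,t)=(\cot\arg z,\log|z|)\in\R^2$,
\begin{equation}\label{eq:metric}
g=\frac{dp^2}{1+p^2}+(1+p^2)\,dt^2~.
\end{equation}

\subsection*{Quasisymmetric homeomorphisms}

The cross-ratio of $Q=(x_1,x_2,x_3,x_4)$, and the cross-ratio norm of an
orientation-preserving homeomorphism $\ph$ of $\RP^1$, are
$$cr(Q)=\frac{(x_4-x_1)(x_3-x_2)}{(x_2-x_1)(x_3-x_4)}~,\qquad
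\ncr{\ph}=\sup_{cr(Q)=-1}\bigl|\log|cr(\ph(Q))|\bigr|~.$$
The map $\ph$ is \emph{quasisymmetric} if its norm is finite. A cyclic
shift of $Q$ inverts $cr(Q)$, and so does the exchange of $x_2$ and $x_4$.
Moreover, $Q$ can be moved off $\infty$ by an arbitrarily small M\"obius
transformation. It is therefore enough to take the supremum over real
quadruples with $x_1<x_2<x_3<x_4$.

\subsection*{Minimal Lagrangian extensions}

The \emph{maximal dilatation} $K(f)$ of an orientation-preserving
diffeomorphism is the supremum of the ratio of the larger to the smaller
singular value of $df$. If it is finite, $f$ is \emph{quasiconformal}. We
quote the following result only to identify the maps we construct with
the maps $f_\ph$.

\begin{theorem}[\cite{BA,BS}]\label{thm:BS}
The boundary value of a quasiconformal diffeomorphism of $\Hyp^2$ is
quasisymmetric. Each quasisymmetric $\ph$ is the boundary value of exactly
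one quasiconformal minimal Lagrangian diffeomorphism $f_\ph$.
\end{theorem}

\begin{lemma}\label{lem:crit}
Let $F_+$ and $F_-$ be diffeomorphisms from a domain of the $(u,v)$-plane
onto $\Hyp^2$ such that
\begin{equation}\label{eq:pair}
F_\pm^*g=(E\pm a)\,du^2\mp2b\,du\,dv+(E\mp a)\,dv^2~,
\end{equation}
where $E$ is a function and $a,b$ are constants. Put $m=\sqrt{a^2+b^2}$.
If $f=F_-\circ F_+^{-1}$ preserves orientation, then it is minimal
Lagrangian and
$$K(f)=\sup\frac{E+m}{E-m}~.$$
\end{lemma}

\begin{proof}
In a suitable Euclidean orthonormal basis, the two forms \eqref{eq:pair}
are $\mathrm{diag}(E+m,E-m)$ and $\mathrm{diag}(E-m,E+m)$. So the singular
values of $df$ are $\bigl((E+m)/(E-m)\bigr)^{\pm1/2}$. This gives $K(f)$
and shows that $f$ preserves area.

The map $(F_+,F_-)$ parametrizes the graph of $f$, with induced metric
$2E(du^2+dv^2)$. Since this parametrization is conformal, the mean
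curvature vector is a multiple of $(\tau(F_+),\tau(F_-))$, where
$\tau(F)=\nabla_uF_u+\nabla_vF_v$. Using $\nabla_uF_v=\nabla_vF_u$, we have
\begin{align*}
\langle\tau(F),F_u\rangle&=\partial_v\langle F_u,F_v\rangle
+\tfrac12\partial_u\bigl(|F_u|^2-|F_v|^2\bigr)~,\\
\langle\tau(F),F_v\rangle&=\partial_u\langle F_u,F_v\rangle
-\tfrac12\partial_v\bigl(|F_u|^2-|F_v|^2\bigr)~.
\end{align*}
For $F=F_\pm$, the quantities $\langle F_u,F_v\rangle=\mp b$ and
$|F_u|^2-|F_v|^2=\pm2a$ are constant. As $F_u,F_v$ form a basis of the
tangent plane, $\tau(F_\pm)=0$.
\end{proof}

\section{Extending both families at once}\label{sec:family}

From now on, $E=1+r^2$ for $r\in\R$.

\begin{prop}\label{prop:family}
Let $a\in\R$ and $b\ge0$ satisfy $m=\sqrt{a^2+b^2}<1$, and set
$$\alpha=\sqrt{\frac{1+a}{1-a}}~,\qquad
h(p)=\int_{-\infty}^{p\sqrt{1-a}}
\frac{2b\sqrt{1+a}\;E\,dr}{(E^2-a^2)\sqrt{E^2-m^2}}~,\qquad
\lambda=h(+\infty)~.$$
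Then the minimal Lagrangian extension of $\ph_{\alpha,\lambda}$ is
$$f(p,t)=\bigl(p/\alpha,\ \alpha t+h(p)\bigr)~,\qquad\text{and}\qquad
K(f)=\frac{1+m}{1-m}~.$$
Every pair $(\alpha,\lambda)\in(0,+\infty)\times[0,+\infty)$ arises from
exactly one $(a,b)$.
\end{prop}

\begin{proof}
Define a new coordinate $u=u(r)$ by $du=dr/\sqrt{E^2-m^2}$. Put
$c_\pm=\sqrt{1\mp a}$, so that $E\mp a=c_\pm^2+r^2$. Completing the square
in $dv$, the right-hand side of \eqref{eq:pair} becomes
$$\frac{E^2-m^2}{E\mp a}\,du^2
+(E\mp a)\Bigl(dv\mp\frac{b\,du}{E\mp a}\Bigr)^2
=\frac{dr^2}{c_\pm^2+r^2}+(c_\pm^2+r^2)\,(dv\mp dh_\pm)^2~,$$
where
$$h_\pm(r)=\int_{-\infty}^r\frac{b\,dr}{(E\mp a)\sqrt{E^2-m^2}}~.$$
This is the pull-back of \eqref{eq:metric} by the diffeomorphism of $\R^2$
$$F_\pm:(r,v)\mapsto(p,t)
=\Bigl(\frac r{c_\pm},\ c_\pm\bigl(v\mp h_\pm(r)\bigr)\Bigr)~.$$
Since $\alpha=c_-/c_+$ and $h(p)=c_-\,(h_++h_-)(c_+p)$, the composition
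$F_-\circ F_+^{-1}$ is the map $f$ of the statement, whose Jacobian is $1$.
By Lemma~\ref{lem:crit}, $f$ is minimal Lagrangian. Its dilatation
$(E+m)/(E-m)$ is largest at $r=0$, where $E=1$.

In the upper half-plane, $f$ is given by
$$|f(z)|=e^{h(p)}|z|^\alpha~,\qquad\cot\arg f(z)=p/\alpha~.$$
When $z$ tends to a negative real number, $p\to-\infty$ and $h(p)\to0$.
When $z$ tends to a positive one, $p\to+\infty$ and $h(p)\to\lambda$. Since
$h$ is bounded, $f$ also extends continuously at $0$ and $\infty$, and
fixes them. So the boundary value is $\ph_{\alpha,\lambda}$, and
Theorem~\ref{thm:BS} applies.

Finally, $a\mapsto\alpha$ is a bijection from $(-1,1)$ to $(0,+\infty)$.
For fixed $a$, the number $\lambda$ vanishes at $b=0$ and is continuous
and strictly increasing in $b$. As $m\to1$ it tends to $+\infty$ by
monotone convergence, because $1/\sqrt{E^2-1}$ is not integrable at $r=0$.
\end{proof}

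\section{Simple earthquake maps}\label{sec:earth}

\subsection*{Computing the cross-ratio norm}

\begin{lemma}\label{lem:earth}
For every $\lambda\ge0$, we have $\ncr{\ph_\lambda}=\lambda$.
\end{lemma}

\begin{proof}
Let $x_1<x_2<x_3<x_4$ have cross-ratio $-1$. Denote by
$\delta_{ij}\in[0,\lambda]$ the logarithm of the slope of the chord of
$\ph_\lambda$ over $[x_i,x_j]$. Then
$$\log|cr(\ph_\lambda(Q))|
=(\delta_{14}-\delta_{12})-(\delta_{34}-\delta_{23})~.$$
As $\ph_\lambda$ is convex, both brackets lie in $[0,\lambda]$. Hence
$\ncr{\ph_\lambda}\le\lambda$, and $Q=(-1,0,1,\infty)$ gives equality.
\end{proof}

\subsection*{Comparison with the maximal dilatation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $a=0$ and $b=m$ in Proposition~\ref{prop:family}. Then
$$K:=K(f_{\ph_\lambda})=\frac{1+m}{1-m}~,\qquad
\lambda=\int_0^{\infty}\frac{4m\,dr}{E\sqrt{E^2-m^2}}~,$$
and $\lambda\to0$, $\lambda\to+\infty$ correspond to $m\to0$, $m\to1$. By
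Lemma~\ref{lem:earth}, we must find the limits of $(\log K)/\lambda$.

As $m\to0$, we have $(\log K)/m\to2$, and by monotone convergence
$$\frac\lambda m\to\int_0^\infty\frac{4\,dr}{(1+r^2)^2}=\pi~.$$
This gives the first limit.

As $m\to1$, put $\epsilon=1-m$ and write the integrand as
$$\frac{4m}{E\sqrt{E+m}}\cdot\frac1{\sqrt{r^2+\epsilon}}~.$$
It is at most $4/r^4$, so the range $r\ge1$ contributes $O(1)$. The first
factor is a smooth function of $(r^2,\epsilon)\in[0,1]^2$, and so equals
$2\sqrt2+O(r^2+\epsilon)$ there. Therefore
$$\lambda=2\sqrt2\int_0^1\frac{dr}{\sqrt{r^2+\epsilon}}+O(1)
=\sqrt2\,\log\frac1\epsilon+O(1)=\sqrt2\,\log K+O(1)~,$$
which gives the second limit.
\end{proof}

\section{Power functions}\label{sec:power}

For $\rho>0$, let $Q_\rho=(-e^\rho,-e^{-\rho},e^{-\rho},e^\rho)$. Then
$$cr(Q_\rho)=-\frac1{\sinh^2\rho}\qquad\text{and}\qquad
\psi_\alpha(Q_\rho)=Q_{\alpha\rho}~.$$
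Let $\rho_0=\log(1+\sqrt2)$, so that $\sinh\rho_0=1$ and
$\cosh\rho_0=\sqrt2$. Testing on $Q_{\rho_0}$ gives, for $\alpha\ge1$,
\begin{equation}\label{eq:lower}
\ncr{\psi_\alpha}\ge2\log\sinh(\alpha\rho_0)~.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $b=0$ and $a=m>0$ in Proposition~\ref{prop:family}. Then
$f_{\psi_\alpha}(p,t)=(p/\alpha,\alpha t)$ and
$K(f_{\psi_\alpha})=\alpha^2$. By \eqref{eq:lower},
\begin{equation}\label{eq:ratio}
0\le\frac{\log K(f_{\psi_\alpha})}{\ncr{\psi_\alpha}}
\le\frac{\log\alpha}{\log\sinh(\alpha\rho_0)}~.
\end{equation}
The right-hand side tends to $0$ as $\alpha\to+\infty$. As $\alpha\to1^+$,
by l'H\^opital's rule, it tends to
$$\frac1{\rho_0\coth\rho_0}=\frac{\sqrt2}{2\rho_0}
=\frac{\sqrt2}{\log(3+2\sqrt2)}~.\qedhere$$
\end{proof}

\section{Conclusions}\label{sec:concl}

Both theorems are now proved. We close by showing that nothing was lost
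in \eqref{eq:lower}. The tool is the classical infinitesimal cross-ratio
distortion (see for instance \cite{HS}),
$$J_\chi(x,y)=\frac{\chi'(x)\chi'(y)(x-y)^2}{(\chi(x)-\chi(y))^2}~,$$
which obeys the chain rule and equals $1$ for M\"obius transformations.

\begin{prop}\label{prop:norm}
For every $\alpha\ge1$, we have
$\ncr{\psi_\alpha}=2\log\sinh(\alpha\rho_0)$.
\end{prop}

\begin{proof}
For distinct nonzero $x,y$, write $|x/y|=e^{2\eta}$. Then
$$J_{\psi_\alpha}(x,y)=\alpha^2\frac{\sinh^2\eta}{\sinh^2(\alpha\eta)}
\quad\text{if }xy>0~,\qquad
J_{\psi_\alpha}(x,y)=\alpha^2\frac{\cosh^2\eta}{\cosh^2(\alpha\eta)}
\quad\text{if }xy<0~.$$
In both cases $J_{\psi_\alpha}\le\alpha^2$.

Let $Q$ be positively cyclically ordered, with $cr(Q)=-1$. After a cyclic
shift, $cr(\psi_\alpha(Q))=-1/\sinh^2\sigma$ for some $\sigma\ge\rho_0$. In
view of \eqref{eq:lower}, it suffices to prove $\sigma\le\alpha\rho_0$.

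Choose $A,B\in\PSL_2(\R)$ with $A(Q)=Q_{\rho_0}$ and
$B(Q_\sigma)=\psi_\alpha(Q)$. The homeomorphism
$\chi=A\circ\psi_\alpha^{-1}\circ B$ preserves orientation and sends
$Q_\sigma$ to $Q_{\rho_0}$. Hence $w(s)=\chi(s)-\chi(-s)$ increases
continuously from $2e^{-\rho_0}$ to $2e^{\rho_0}$ as $s$ runs over
$[e^{-\sigma},e^\sigma]$. For all but finitely many $s$, the chain rule
gives $J_\chi(s,-s)\ge\alpha^{-2}$, and so
$$\frac{w'(s)}{w(s)}=\frac{\chi'(s)+\chi'(-s)}{w(s)}
\ge\frac{2\sqrt{\chi'(s)\chi'(-s)}}{w(s)}
=\frac{\sqrt{J_\chi(s,-s)}}s\ge\frac1{\alpha s}~.$$
Integration yields $2\rho_0\ge2\sigma/\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Proposition~\ref{prop:norm}, the second inequality in \eqref{eq:ratio}
is an equality, and $\ncr{\psi_\alpha}\to0$ as $\alpha\to1^+$. Both claims
follow from the limit computed in the proof of Theorem~\ref{thm:B}.
\end{proof}

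In particular, any constant $C$ for which \eqref{eq:upper} holds is at
least $\sqrt2/\log(3+2\sqrt2)$.

\end{document}
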